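\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\title{Pure derived categories of wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}
\newtheorem{prob}[lem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\prep}{prep}
\DeclareMathOperator{\prei}{prei}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\umod}{\underline{mod}}
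\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\pure}{\mathrm{pur}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfK}{\mathbf K}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Zc}{\mathcal Z}

\begin{document}

\begin{abstract}
We show that the path algebras of any two wild quivers over an
algebraically closed field have equivalent pure derived categories. In
particular, their bounded homotopy categories of finite dimensional
modules are equivalent. Together with an analysis of the Euclidean
case, this solves Krause's problem on pure derived equivalence for
connected hereditary algebras of infinite representation type.
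\end{abstract}

\maketitle

\section{Introduction}

The pure derived category $\bfD_\pure(\Mod A)$ of a ring $A$ is the
derived category of $\Mod A$ with respect to the pure exact
sequences. Krause proved that it is compactly generated, with the
homotopy category $\bfK^b(\mod A)$ of finitely presented modules as
its category of compact objects. He then raised the problem of
deciding when two rings are \emph{pure derived equivalent}, that is,
when their pure derived categories are equivalent as triangulated
categories \cite[\S4]{Kr}. His example consists of two orientations of
the Dynkin diagram $D_4$. Here we treat all quivers beyond Dynkin
type.

One expects the pure derived category to be a fine invariant. It has
the usual derived category as a quotient, and for a finite dimensional
algebra the indecomposable modules form a basis of the Grothendieck
group of its compact objects. In finite representation type, pure
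derived equivalence means derived equivalence of Auslander
algebras. This separates the linear from the alternating orientation
of $A_3$ \cite{La}, and for self-injective algebras it amounts to
derived equivalence \cite{FHK}. Our main result shows that the
expectation fails completely for wild quivers.

We fix an algebraically closed field $k$. Quivers are finite,
connected and without oriented cycles. A quiver is \emph{wild} if its
underlying graph is neither Dynkin nor Euclidean.

\begin{thm}\label{th:wild}
For any two wild quivers $Q$ and $Q'$ there are equivalences of
triangulated categories
\[\bfD_\pure(\Mod kQ)\xto{\sim}\bfD_\pure(\Mod kQ')
\quad\text{and}\quad\bfK^b(\mod kQ)\xto{\sim}\bfK^b(\mod kQ').\]
\end{thm}

Thus the pure derived category determines neither the derived category
nor the number of simple modules. In contrast, nothing is lost in the
Euclidean case. We state the classification for concealed algebras;
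these include all connected hereditary algebras of infinite
representation type.

\begin{thm}\label{th:class}
Two concealed algebras are pure derived equivalent if and only if they
are both wild, or both tame and derived equivalent.
\end{thm}

The closest earlier work is due to Kerner \cite{Ke2} and to
Crawley-Boevey and Kerner \cite{CK}. Let $H$ be a wild hereditary
algebra, $X$ a quasi-simple exceptional module, and $\mod C$ the
perpendicular category of $X$. They show that the category of regular
$H$-modules is equivalent to the category of regular $C$-modules
modulo one $\tau$-orbit. This yields the Kerner bijections between the
regular components of any two wild quivers, and it is the reason why
Ringel calls their module categories `almost equivalent' \cite{Ri4}.
In these comparisons one discards the preprojective modules, the
preinjective modules, and all morphisms through one regular orbit. We
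show that the discarded parts assemble, inside the two homotopy
categories, to \emph{the same} repetitive algebra. So on this level
nothing needs to be discarded.

The passage to perpendicular categories and the choice of the
distinguished orbit are taken from \cite{Ke2,CK}. The theorem of
\cite{CK} is not used; an equivalence of that form comes out of our
proof. The other tools are Happel's theorem on repetitive algebras
\cite{Ha} and the silting reduction of Iyama and Yang \cite{IY}.
Repetitive categories were used in a related way by Iyama and
Oppermann \cite{IO} and by Kimura \cite{Ki}, in their study of
functors on stable module categories.

Sections~2 and~3 contain preparations on homotopy categories and on
regular modules. In Section~4 we describe the pure derived category of
a concealed algebra in terms of a repetitive algebra. The comparison
of $H$ and $C$ is carried out in Section~5, where the crucial point is
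the existence of certain right approximations. Both theorems are
deduced in Section~6.

\section{Homotopy categories}

In this section we recall the tools for constructing equivalences
between pure derived categories. From now on algebras are finite
dimensional, categories and functors are $k$-linear, and
$D=\Hom_k(-,k)$. For an additive category $\M$ we write $\Mod\M$ for
the category of additive functors $\M^{\mathrm{op}}\to\Mod k$. The
ideal of morphisms factoring through a subcategory $\N$ is denoted by
$[\N]$.

Fix an algebra $A$ and set $\T=\bfK^b(\mod A)$. Modules are viewed as
complexes in degree zero; so $\Hom_\T(M,N[i])=0$ for modules $M,N$ and
$i\neq0$. We write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$. A full
additive subcategory $\M$ of a triangulated category is \emph{silting}
if it generates that category as a thick subcategory and
$\Hom(\M,\M[i])=0$ for $i>0$. It is \emph{tilting} if in addition this
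vanishing holds for $i<0$.

\begin{prop}\label{pr:tilt}
The category $\bfD_\pure(\Mod A)$ is compactly generated, and its
compact objects form the category $\T$. For each tilting subcategory
$\M\subseteq\T$ there is an equivalence $\bfD_\pure(\Mod
A)\simeq\bfD(\Mod\M)$.
\end{prop}
\begin{proof}
The first assertion and the case $\M=\mod A$ are
\cite[Corollaries~4.6 and~4.8]{Kr}. The general case then follows from
Keller's tilting theorem \cite[\S9]{Kel}.
\end{proof}

The category $\T$ has a Serre functor $S$, so that
$D\Hom(X,Y)\cong\Hom(Y,SX)$; see \cite{BJ,ZH}. For a module $M$ with
minimal projective presentation $P_1\to P_0\to M\to0$, the complex
$SM$ is the projective resolution of the functor $D\Hom(M,-)$. Thus
\begin{equation}\label{eq:serre}
SM=(\tau M\to\nu P_1\to\nu P_0)\quad\text{in degrees }-2,-1,0,
\end{equation}
where $\tau$ is the Auslander--Reiten translation and $\nu$ the
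Nakayama functor. Dually, $S^{-1}M$ has projective terms in degrees
$0,1$, and the term $\tau^{-1}M$ in degree $2$.

For an indecomposable module $M$, let $\Sigma_M$ be the almost split
sequence $\tau M\to M'\to M$, or $\rad M\to M$ if $M$ is projective,
viewed as a complex with $M$ in degree zero. This is the projective
resolution of the simple functor at $M$. So for an indecomposable
module $N$ we have $\Hom^*(N,\Sigma_M)=0$ unless $N\cong M$.

The next lemma is a special case of results of Bondarko \cite{Bo}.

\begin{lem}\label{le:quot}
Let $\N=\add\N\subseteq\mod A$. The image of $\mod A$ in the Verdier
quotient $\T/\bfK^b(\N)$ is a silting subcategory, and it identifies
with $(\mod A)/[\N]$.
\end{lem}
\begin{proof}
A morphism $M\to N[i]$ in the quotient is a fraction $M\to Y\leftarrow
N[i]$, where $Y$ is the cone of a morphism $W\to N[i]$ with
$W\in\bfK^b(\N)$. The latter factors through the brutal truncation of
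$W$ in degrees at most $-i$. So we may assume that $W$ lives in these
degrees, and then so does $Y$. For $i>0$ we get $\Hom_\T(M,Y)=0$. For
$i=0$ the space $\Hom_\T(M,Y)$ is the cokernel of
$\Hom_A(M,W^0)\to\Hom_A(M,N)$. The assertion follows.
\end{proof}

We need silting reduction in the following form.

\begin{prop}[{\cite[Theorems~3.1 and~3.7]{IY}}]\label{pr:IY}
Let $\Pc=\add\Pc\subseteq\T$ satisfy $S\Pc=\Pc$ and
$\Hom(\Pc,\Pc[i])=0$ for $i\neq0$. Suppose that for each $Y\in\T$ we
have $\Hom^*(V,Y)=0$ for almost all indecomposable $V\in\Pc$. Set
\[\Zc=\{Y\in\T\mid\Hom(\Pc,Y[i])=0\text{ for all }i\neq0\}.\]
Then the canonical functor $\Zc/[\Pc]\to\T/\thick\Pc$ is an
equivalence. If $\Hc=\add\Hc$ is a silting subcategory of
$\T/\thick\Pc$, then the objects of $\Zc$ with image in $\Hc$ form a
silting subcategory of $\T$.
\end{prop}

Indeed, the finiteness assumption and Serre duality yield the
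conditions (P1) and (P2) of \cite{IY}, and Serre duality shows that
$\Zc$ agrees with the category defined there.

\section{Regular modules}

We collect the facts about regular modules that will be used. An
algebra $A$ is \emph{concealed} if it is the endomorphism algebra of a
preprojective tilting module over a connected hereditary algebra $H$
of infinite representation type. It is tame or wild according to
$H$. The indecomposable $A$-modules are preprojective (of the form
$\tau^{-n}P$ with $P$ projective), preinjective (of the form $\tau^nI$
with $I$ injective), or regular. We denote the additive closures of
these three classes by $\prep A$, $\prei A$ and $\reg A$. There are no
non-zero morphisms from $\prei A$ to the other two classes, and none
from $\reg A$ to $\prep A$. The tilting equivalence $\bfD^b(\mod
H)\simeq\bfD^b(\mod A)$ identifies $\reg H$ with $\reg A$; see
\cite[VIII.4]{ASS}.

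For the rest of this section let $H$ be wild hereditary; this always
includes that $H$ is connected. Then $\tau$ is an exact
autoequivalence of $\reg H$, and the regular components have the form
$\bbZ A_\infty$ \cite{Ri1}. An indecomposable regular module $X$ is
\emph{quasi-simple} if the almost split sequence ending in $X$ has an
indecomposable middle term. A module $X$ is \emph{exceptional} if
$\End(X)=k$ and $\Ext^1(X,X)=0$. Its \emph{perpendicular category} is
\[X^\perp=\{M\in\mod H\mid\Hom(X,M)=0=\Ext^1(X,M)\}.\]
The following results are standard; \cite{Ke3} is a survey.

\begin{prop}\label{pr:wild}
Let $H$ be wild hereditary with $n$ simple modules, and let $R,R'$ be
non-zero regular modules.
\begin{enumerate}
\item For $|m|\to\infty$ the modules $\tau^mR$ become sincere, and
their dimensions tend to infinity \cite{Ba}.
\item For $m\gg0$ we have $\Hom(\tau^mR,R')=0$ \cite{Ke1} and
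$\Hom(R,\tau^mR')\neq0$ \cite{Ba}.
\item If $n\ge3$, then there is a quasi-simple exceptional module. If
$n=3$, then every regular exceptional module is quasi-simple
\cite{Ri3,Ho}.
\item If $X$ is quasi-simple and exceptional, then $X^\perp\simeq\mod
C$ for a wild hereditary algebra $C$ with $n-1$ simple modules
\cite{St}.
\end{enumerate}
\end{prop}

Parts (1) and (2) imply for each indecomposable module $M$ and $m\gg0$
that
\begin{equation}\label{eq:asym}
\Hom(\tau^mR,M)\neq0\iff M\in\prei H\iff\Hom(M,\tau^mR)=0.
\end{equation}
The next lemma is also known; the argument goes back to Happel and
Ringel \cite{HR}.

\begin{lem}\label{le:brick}
Let $X$ be quasi-simple with $\End(X)=k$. Then $\Hom(\tau^nX,X)=0$ for
all $n\ge1$.
\end{lem}
\begin{proof}
Suppose that $f\colon\tau^nX\to X$ is non-zero, with $n\ge1$
minimal. The functor $\tau$ preserves monomorphisms and $\tau^{-1}$
preserves epimorphisms. So $f$ is neither, by
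Proposition~\ref{pr:wild}(1). Let $I$ be its image. The map
$\Ext^1(X/I,\tau^nX)\to\Ext^1(X/I,I)$ is surjective, and this yields
an exact sequence
\[0\to\tau^nX\to I\oplus V\to X\to0\]
with $V\neq0$. It does not split, because $I$ is non-zero and smaller
than both end terms. Thus $D\Hom(\tau^{n-1}X,X)\cong\Ext^1(X,\tau^nX)$
is non-zero, and $n=1$. Now $\Ext^1(X,\tau X)$ is one-dimensional, so
the sequence is almost split. This is impossible since $X$ is
quasi-simple.
\end{proof}

\begin{lem}\label{le:fg}
Let $K$ be a finitely presented contravariant functor on $\mod
H$. Suppose there is a non-zero regular module $R$ with $K(\tau^mR)=0$
for $m\gg0$. Then the restriction of $K$ to $\reg H$ is finitely
generated.
\end{lem}
\begin{proof}
Write $K$ as the cokernel of $\Hom(-,f)$ for some $f\colon M_1\to
M_0$. Let $I_j$ be the maximal preinjective summand of $M_j$. Then $f$
restricts to $g\colon I_1\to I_0$, and $\Hom(\tau^mR,g)$ is surjective
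for $m\gg0$ by \eqref{eq:asym}.

The image $J$ of $g$ is preinjective, so $\Ext^1(\tau^mR,J)=0$. It
follows that $\Hom(\tau^mR,I_0/J)=0$ for $m\gg0$. As $I_0/J$ is
preinjective, \eqref{eq:asym} shows that $g$ is surjective. Its kernel
$L$ satisfies
\[D\Hom(L,\tau^{m+1}R)\cong\Ext^1(\tau^mR,L)=0\quad\text{for }m\gg0,\]
and is therefore preinjective. Thus every morphism from a regular
module to $I_0$ factors through $g$. We conclude that $K|_{\reg H}$ is
a quotient of $\Hom(-,R_0)$, where $R_0$ is a maximal regular summand
of $M_0$.
\end{proof}

\section{Repetitive algebras}

In this section we construct tilting subcategories of $\T=\bfK^b(\mod
A)$ for a concealed algebra $A$.

The \emph{repetitive algebra} $\widehat B$ of an algebra $B$ is best
described by its category of finitely generated projective modules.
This is the additive closure of objects $B_n$ ($n\in\bbZ$) with
$\End(B_n)=B$ and $\Hom(B_n,B_{n+1})=DB$, all other morphisms being
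zero. The category $\mod\widehat B$ of finite dimensional modules is a
Frobenius category. Its stable category $\umod\widehat B$ is the
quotient of $\bfD^b(\mod\widehat B)$ by the perfect complexes
\cite{Ric}, and there we have $\tau\cong\nu[-2]$. We identify
$B$-modules with the $\widehat B$-modules supported at $B_0$. If $B$
has finite global dimension, then the composite
\[h\colon\bfD^b(\mod B)\to\bfD^b(\mod\widehat B)\to\umod\widehat B\]
is an equivalence. This is Happel's theorem \cite[II.4.9]{Ha}; see
\cite{HKR,Ya} for this form of it.

\begin{defn}
An object $G=G_0\oplus Z$ of $\T$ is \emph{admissible} if one of the
following holds.
\begin{enumerate}
\item $G_0$ is a tilting complex in $\bfK^b(\proj A)$ and $Z=0$.
\item $A$ is wild hereditary, $G_0=A$, and $Z$ is a regular module
with $\End(Z)=k$ and $\Hom(\tau^nZ,Z)=0$ for all $n\ge1$.
\end{enumerate}
For such an object we set $B=\End(G)$ and
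\[\Pc=\add\{S^nG\mid n\in\bbZ\},\qquad
\N=\add\big(\prep A\cup\prei A\cup\{\tau^nZ\mid n\in\bbZ\}\big).\]
\end{defn}

\begin{thm}\label{th:rep}
Let $G$ be admissible. Then $\Pc$ identifies with $\proj\widehat B$,
and there is an exact functor $F\colon\T\to\bfD^b(\mod\widehat B)$
with $H^i(FY)=\Hom(-,Y[i])|_\Pc$. Its composite $\bar
F\colon\T\to\umod\widehat B$ with the quotient functor has the
following properties.
\begin{enumerate}
\item $\bar F$ induces a fully faithful functor $(\reg
A)/[\N]\to\umod\widehat B$, and $\bar F(\tau M)\cong\tau\bar FM$ for
each regular module $M$.
\item Let $\R\subseteq\mod\widehat B$ consist of all modules that are
stably isomorphic to $\bar FM$ for some regular module $M$. Then
$\bfD_\pure(\Mod A)\simeq\bfD(\Mod\R)$.
\end{enumerate}
\end{thm}

We begin with a computation of the Serre orbit of $G$.

\begin{lem}\label{le:orbit}
Let $G$ be admissible and $M$ a regular module.
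\begin{enumerate}
\item $\Hom(G,S^nG[i])=0$ unless $i=0$ and $n\in\{0,1\}$.
\item $\Hom^*(S^nG_0,M)=0$ for $n\neq0$, and
\[\Hom(S^nZ,M[i])\cong\begin{cases}
\Hom(\tau^nZ,M)&\text{if $n\ge0$ and $i=2n$,}\\
D\Hom(M,\tau^{n+1}Z)&\text{if $n<0$ and $i=2n+2$,}\\
0&\text{otherwise.}\end{cases}\]
\item $\thick\Pc=\bfK^b(\N)$.
\item For each $Y\in\T$ we have $\Hom^*(S^nG,Y)=0$ for almost all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
It follows from \eqref{eq:serre} and its dual that $S$ preserves
$\bfK^b(\prei A)$ and that $S^{-1}$ preserves $\bfK^b(\prep A)$. Thus
$S^nG_0$ lies in $\bfK^b(\prei A)$ for $n\ge1$, and in $\bfK^b(\prep
A)$ for $n\le0$. By induction we also obtain for $n\ge0$ exact
triangles
\[I_n\to S^nZ\to\tau^nZ[2n]\to\qquad\text{and}\qquad
\tau^{-n}Z[-2n]\to S^{-n}Z\to P_n\to\]
with $I_n\in\bfK^b(\prei A)$ and $P_n\in\bfK^b(\prep A)$.

This gives (2) for $n\ge0$. For $n<0$ one uses in addition the
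isomorphism $\Hom(S^nG,M[i])\cong D\Hom(M[i],S^{n+1}G)$. In the same
way we get for $n\ge1$ that $\Hom^*(S^nG,G)\cong
\Hom^*(\tau^nZ[2n],G)=0$. Now (1) follows by Serre duality.

(3) By \eqref{eq:serre} and its dual, $\bfK^b(\N)$ is stable under
$S^{\pm1}$. It contains $G$ and therefore $\Pc$. Conversely,
$\thick\Pc$ is stable under $S^{\pm1}$, and it contains $Z$, all
projective modules, and all injective modules. The same formulas show
that with a module $N$ it contains $\tau^{\pm1}N$. So it contains
$\N$.

(4) We may assume that $Y$ is an indecomposable module. For $Y\in\N$
use (1) and (3). For regular $Y$ use (2) and
Proposition~\ref{pr:wild}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rep}]
Lemma~\ref{le:orbit}(1) and Serre duality identify $\Pc$ with
$\proj\widehat B$, where $S^nG$ corresponds to $B_n$. The Nakayama
functor of $\widehat B$ is then given by $\nu E=E\circ S^{-1}$.

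The Hom complexes between objects of $\Pc$ have cohomology only in
degree zero. So they form a dg category that is quasi-equivalent to
$\Pc$, and the restricted Yoneda functor yields an exact functor
$F\colon\T\to\bfD(\Mod\Pc)$ with the stated cohomology \cite{Kel}. It
takes values in $\bfD^b(\mod\widehat B)$ by Lemma~\ref{le:orbit}(4).
Set $\U=\thick\Pc=\bfK^b(\N)$. The functor $F$ sends $\U$ to perfect
complexes, and therefore $\bar F$ factors through $\T/\U$.

Let $\Hc$ be the essential image of $\mod A$ in $\T/\U$. By
Lemma~\ref{le:quot} this is a silting subcategory equivalent to $(\reg
A)/[\N]$; it is closed under summands since idempotents split in the
latter category. We apply Proposition~\ref{pr:IY}. Thus the objects of
$\Zc$ with image in $\Hc$ form a silting subcategory $\M$ of $\T$, and
$\M/[\Pc]\simeq\Hc$. Note that $FY$ is a module for each $Y\in\Zc$.

We claim that $\M$ is tilting and that $F$ is fully faithful on
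$\M$. Fix $Y\in\M$ and choose exact triangles
\[Y_1\to V_0\to Y\to\qquad\text{and}\qquad Y_2\to V_1\to Y_1\to\]
such that $V_0\to Y$ and $V_1\to Y_1$ are right
$\Pc$-approximations. Then $Y_1$ and $Y_2$ belong to $\Zc$. The
functor $S$ preserves $\Zc$ and $\U$. If $Y$ is isomorphic in $\T/\U$
to the regular module $M$, then \eqref{eq:serre} shows that
\begin{equation}\label{eq:tau}
SY_2\cong SM[-2]\cong\tau M\quad\text{in }\T/\U.
\end{equation}
Thus $SY_2$ belongs to $\M$. As $\M$ is silting, we obtain for all
$Y'\in\M$ and $i<0$ that
\[\Hom(Y_2,Y'[i])\cong D\Hom(Y',SY_2[-i])=0.\]
The second triangle now shows that $\Hom(Y_1,Y'[i])=0$ for $i<0$, and
that $\Hom(Y_1,Y')\to\Hom(V_1,Y')$ is injective. The first triangle
then shows that $\Hom(Y,Y'[i])=0$ for $i<0$, and that
\[0\to\Hom(Y,Y')\to\Hom(V_0,Y')\to\Hom(V_1,Y')\]
is exact. On the other hand, $FV_1\to FV_0\to FY\to0$ is a projective
presentation. So $\Hom(Y,Y')\cong\Hom(FY,FY')$, and the claim is
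proved.

It follows that $\bar F$ is fully faithful on $\M/[\Pc]\simeq(\reg
A)/[\N]$. From \eqref{eq:tau} we get
\[\bar F(\tau M)\cong\bar F(SY_2)\cong\nu\bar FY_2\cong\nu\bar
FM[-2]\cong\tau\bar FM.\]
This proves (1). The essential image of $\M$ under $F$ contains all
projective modules and is closed under sums and summands. So it equals
$\R$, and (2) follows from Proposition~\ref{pr:tilt}.
\end{proof}

For a tilting complex the category $\R$ is easily identified.

\begin{cor}\label{co:model}
Let $G$ be a tilting complex over a concealed algebra $A$, and
$B=\End(G)$. There is an equivalence $\Phi_G\colon\bfD^b(\mod
A)\to\bfD^b(\mod B)$ with $H^i(\Phi_GY)=\Hom(G,Y[i])$, such that
$\bfD_\pure(\Mod A)\simeq\bfD(\Mod\R)$ for the preimage
$\R\subseteq\mod\widehat B$ of $h\Phi_G(\reg A)$.
\end{cor}
\begin{proof}
Compose $F$ with the restriction to $B_0$. The resulting functor
$\T\to\bfD^b(\mod B)$ annihilates the acyclic complexes, and so
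induces a functor $\Phi_G$ on $\bfD^b(\mod A)$. It sends $G$ to $B$
and is fully faithful on the shifts of $G$. Both algebras have finite
global dimension, and therefore $\Phi_G$ is an equivalence. For a
regular module $M$, the cohomology of $FM$ is supported at $B_0$ by
Lemma~\ref{le:orbit}(2). Thus $\bar FM\cong h\Phi_GM$.
\end{proof}

\begin{cor}\label{co:derived}
Derived equivalent concealed algebras are pure derived equivalent.
\end{cor}
\begin{proof}
Call a component of the Auslander--Reiten quiver of $\bfD^b(\mod A)$
\emph{transjective} if it has only finitely many $\tau$-orbits. These
are the shifts of the component $\Gamma_A$ that contains the summands
of $A$. The indecomposable regular modules are precisely the
indecomposable objects outside the transjective components which
receive a non-zero morphism from $\Gamma_A$.

Let $B$ be concealed and derived equivalent to $A$. After a shift, $B$
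corresponds to a tilting complex $G$ over $A$ with all summands in
$\Gamma_A$. Then $\Phi_G$ sends $\Gamma_A$ to $\Gamma_B$, and so $\reg
A$ onto $\reg B$. Likewise $\Phi_B$ preserves $\reg B$. Thus
Corollary~\ref{co:model} yields the same category $\R$ for $A$ and for
$B$.
\end{proof}

\section{Perpendicular categories}

This section is devoted to the following theorem, which is the
inductive step for Theorem~\ref{th:wild}.

\begin{thm}\label{th:perp}
Let $H$ be a wild hereditary algebra and $X$ a quasi-simple
exceptional module with $X^\perp\simeq\mod C$. Then $H$ and $C$ are
pure derived equivalent.
\end{thm}

Recall that $C$ is again wild hereditary. We identify $\mod C$ with
$X^\perp$; so $C$ becomes a projective generator of $X^\perp$. We
write $\tau$ for the translation of $H$ and $\tau_C$ for that of
$C$. Consider the almost split sequence
\[0\to\tau X\to Z\xto{\pi}X\to0.\]
The connecting map $\End(X)\to\Ext^1(X,\tau X)$ is bijective and
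$\Hom(X,\tau X)=0$. Thus $Z$ lies in $X^\perp$. By the
Auslander--Reiten formula, $X^\perp$ consists of the modules $M$ with
$\Hom(M,\tau X)=0=\Ext^1(M,\tau X)$. Therefore $\pi$ induces
isomorphisms
\begin{equation}\label{eq:pi}
\Hom(M,Z)\cong\Hom(M,X)\quad\text{and}\quad
\Ext^1(M,Z)\cong\Ext^1(M,X)\quad\text{for }M\in X^\perp.
\end{equation}
The following properties of $Z$ are known from \cite{St,Ke2,CK}; we
include a proof.

\begin{lem}\label{le:Z}
The $C$-module $Z$ is regular, $\End(Z)=k$, and
$\Hom(\tau_C^nZ,Z)=0$ for all $n\ge1$.
\end{lem}
\begin{proof}
Lemma~\ref{le:brick} gives $\Hom(\tau X,X)=0$, and so
$\End(Z)\cong\Hom(Z,X)=k$.

We identify $\bfD^b(\mod C)$ with the subcategory of $\bfD^b(\mod H)$
formed by the objects $Y$ with $\Hom^*(Y,\tau X)=0$. The inclusion has
a right adjoint $r$, which sends $Y$ to the fibre of $Y\to\tau
X\otimes_kD\RHom(Y,\tau X)$. Comparing Serre functors, we see that the
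translation of $\bfD^b(\mod C)$ equals $r\tau$. Let $M\in X^\perp$ be
regular over $H$, and set $a=\dim\Hom(M,X)$ and $b=\dim\Ext^1(M,X)$.
Then $r\tau M$ has cohomology only in degrees $0$ and $1$, and there
is an exact sequence
\[0\to(\tau X)^b\to H^0(r\tau M)\to\tau M\to(\tau X)^a\to H^1(r\tau
M)\to0.\]
Let $\F$ be the class of non-zero modules that have a finite
filtration with factors of the form $\tau^iX$, $i\ge1$. Then
$\Hom(\F,X)=0$ by Lemma~\ref{le:brick}. For $M=Z$ we have $a=1$, and
the map $\tau Z\to\tau X$ is a non-zero multiple of $\tau\pi$. It is
surjective with kernel $\tau^2X$, and so $r\tau Z\in\F$. For $M\in\F$
we have $a=0$, and again $r\tau M\in\F$.

Thus $(r\tau)^nZ$ belongs to $\F$ for all $n\ge1$. In particular these
objects are modules, so $Z$ is not preprojective over $C$. Moreover,
$\Hom(\tau_C^nZ,Z)=0$ by \eqref{eq:pi}. The same argument for the
module $D\tau X$ over $H^{\mathrm{op}}$ shows that $Z$ is not
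preinjective over $C$.
\end{proof}

The lemma says that $G=C\oplus Z$ is admissible in $\bfK^b(\mod
C)$. For the rest of this section the symbols $B$, $\Pc$, $\N$, $F$
and $\bar F$ refer to this object.

By \eqref{eq:pi} the $H$-module $G'=C\oplus X$ has no
self-extensions. It is a tilting module, since it has the right number
of summands. Also $\Hom(X,C)=0=\Hom(Z,C)$, and so \eqref{eq:pi} gives
$\End_H(G')\cong B$. We use $h\Phi_{G'}$ to make the identification
\[\bfD^b(\mod H)=\umod\widehat B.\]
By Corollary~\ref{co:model}, the pure derived category of $H$ is
$\bfD(\Mod\R)$ for the preimage $\R$ of $\reg H$ in $\mod\widehat
B$. In view of Theorem~\ref{th:rep}(2), it remains to show that the
essential image of $\reg C$ under $\bar F$ equals $\reg H$.

We filter the functor $F$. The indecomposable objects of $\Pc$ have
endomorphism ring $k$, and they can be enumerated as
$(V_j)_{j\in\bbZ}$ such that $\Hom(V_i,V_j)=0$ for $i>j$. To do this,
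list for increasing $n$ first the summands of $S^nC$, in a suitable
order, and then $S^nZ$. Each $\widehat B$-module $E$ has a submodule
$E_{\le b}$ that agrees with $E$ at $V_j$ for $j\le b$ and vanishes
elsewhere. This defines exact functors, and so a functorial finite
filtration of $FM$ for $M\in\mod C$. We denote its subquotients by
$F_{\le b}M$, $F_{>b}M$, $F_{[a,b]}M$, and so on, and view them in
$\bfD^b(\mod H)$. The $j$-th factor is
\begin{equation}\label{eq:factor}
F_jM\cong\bigoplus_{l\in\bbZ}E_j[-l]\otimes_k\Hom(V_j,M[l]),
\end{equation}
naturally in $M$, where $E_j$ denotes the simple module at $V_j$.

\begin{lem}\label{le:factors}
Let $M$ be a regular $C$-module. If $V_j$ is a summand of $S^nC$, then
$F_jM$ is an $H$-module, and it vanishes for $n\neq0$. If $V_j=S^nZ$,
then
\[F_jM\cong\begin{cases}
\tau^{n+1}X[1]\otimes_k\Hom(\tau_C^nZ,M)&\text{if }n\ge0,\\
\tau^{n+1}X[-1]\otimes_kD\Hom(M,\tau_C^{n+1}Z)&\text{if }n<0.
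\end{cases}\]
\end{lem}
\begin{proof}
The functor $\Phi_{G'}$ sends the simple objects of $X^\perp$ to the
simple $B$-modules at the summands of $C$. Serre duality gives
$\Hom(G',\tau X[1+i])\cong D\Hom(X,G'[-i])$. So $\Phi_{G'}$ sends
$\tau X[1]$ to the remaining simple $B$-module, which is the one at
$Z$. The simple $\widehat B$-module at $S^nZ$ is obtained from it by
applying $\nu^n$, and therefore equals $\tau^{n+1}X[2n+1]$. Now
combine \eqref{eq:factor} with Lemma~\ref{le:orbit}(2).
\end{proof}

\begin{lem}\label{le:regular}
The functor $\bar F$ sends regular $C$-modules to regular $H$-modules.
\end{lem}
\begin{proof}
We may assume that $M\in\reg C$ is indecomposable and not in
$\N$. Then $Y=\bar FM$ is indecomposable by Theorem~\ref{th:rep}(1),
so it is a shifted module. Let $m\gg0$. By
Proposition~\ref{pr:wild}(2), the factors in Lemma~\ref{le:factors}
with $n<0$ vanish for $\tau_C^mM$, and those of the form
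$\tau^{n+1}X[1]$ vanish for $\tau_C^{-m}M$. Thus $\tau^mY$ is
concentrated in degree $-1$ or $0$, while $\tau^{-m}Y$ is concentrated
in degree $0$ or $1$.

If $Y$ were transjective, then the degree of $\tau^mY$ would exceed
that of $\tau^{-m}Y$ by one. So $Y$ is a shifted regular module. Then
$Y$ and $\tau^{\pm m}Y$ lie in the same degree, which has to be zero.
\end{proof}

Next we construct right approximations.

\begin{lem}\label{le:approx}
For each $N\in\reg H$ there is a morphism $\phi\colon\bar FM\to N$
with $M\in\reg C$, such that every morphism $\bar FM'\to N$ with
$M'\in\reg C$ has the form $\phi\circ\bar Fv$ for some $v\colon M'\to
M$.
\end{lem}
\begin{proof}
We need to show that the functor $\Hom(\bar F-,N)$ on $\reg C$ is
finitely generated. Proposition~\ref{pr:wild}(2) gives
$\Hom(\tau^nX,N)=0$ for $n\gg0$, and
\[\Ext^1(\tau^nX,N)\cong D\Hom(N,\tau^{n+1}X)=0\quad\text{for }n\ll0.\]
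By Lemma~\ref{le:factors} we can therefore choose $a\ll0\ll b$ such
that all $M\in\reg C$ satisfy
\[\Hom(F_{>b}M,N)=0=\Hom(F_{>b}M,N[1])\quad\text{and}\quad
\Hom(F_{<a}M,N)=0.\]
Consider the functor $K=\Hom(F_{[a,b]}-,N)$ on $\mod C$. For regular
$M$ we obtain natural maps
\begin{equation}\label{eq:K}
K(M)\twoheadrightarrow\Hom(F_{\le b}M,N)\xleftarrow{\sim}\Hom(\bar
FM,N),
\end{equation}
and the first one is bijective if $F_{<a}M=0$.

The functor $K$ is finitely presented. Indeed, by \eqref{eq:factor}
each functor $\Hom(F_j-,N[i])$ on $\mod C$ is a finite direct sum of
functors of the form
\[D\Hom(V_j,-[l])\cong\Hom(-,SV_j[-l]).\]
These are cohomologies of complexes of representable functors.
Finitely presented functors on $\mod C$ are closed under kernels,
cokernels and extensions. So the assertion follows by induction on
$b-a$.

Now let $M=\tau_C^mZ$ with $m\gg0$. Then $F_{<a}M=0$ by
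Lemmas~\ref{le:Z} and~\ref{le:factors}, and $\bar FM=0$ since
$M\in\N$. Thus $K(M)=0$. Lemma~\ref{le:fg}, applied to the algebra
$C$, shows that $K|_{\reg C}$ is finitely generated. The same then
holds for its quotient $\Hom(\bar F-,N)$.
\end{proof}

\begin{lem}\label{le:AR}
Let $M$ be an indecomposable regular $C$-module that is not in $\N$,
and let $0\to M\xto{u}M'\xto{v}W\to0$ be an almost split
sequence. Then $\bar Fu$ is left almost split in $\bfD^b(\mod H)$.
\end{lem}
\begin{proof}
Since $W\notin\N$, we have $\Hom^*(\N,\Sigma_W)=0$. Thus
$F\Sigma_W=0$, and there is an exact triangle
\[\bar FM\xto{\bar Fu}\bar FM'\xto{\bar Fv}\bar FW\xto{\delta}\bar
FM[1].\]
We use Theorem~\ref{th:rep}(1). The ring $\End(\bar FW)$ is a non-zero
quotient of the local ring $\End(W)$. An endomorphism of $\bar FW$
factors through $\bar Fv$ if and only if it lifts to an endomorphism
of $W$ that factors through $v$, that is, if and only if it lies in
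the radical. So $\delta$ is non-zero and annihilated by
$\rad\End(\bar FW)$. We have $\bar FM\cong\tau\bar FW$, and $\delta$
spans the socle of $\Hom(\bar FW,\tau\bar FW[1])\cong D\End(\bar
FW)$. Thus the triangle is an Auslander--Reiten triangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:perp}]
By Lemma~\ref{le:regular} we have $\bar F(\reg C)\subseteq\reg
H$. Suppose that some indecomposable $N\in\reg H$ is not in the
essential image. Choose $\phi\colon\bar FM\to N$ as in
Lemma~\ref{le:approx}; we may assume that $M$ has no non-zero summand
in $\N$. Let $u\colon M\to M'$ be the direct sum of the minimal left
almost split morphisms starting in the indecomposable summands of
$M$. No component of $\phi$ is a split monomorphism. So
$\phi=\psi\circ\bar Fu$ for some $\psi$, by Lemma~\ref{le:AR}. In turn
$\psi=\phi\circ\bar Fv$ for some $v\colon M'\to M$. Thus
$\phi=\phi\circ\bar F(vu)$. The endomorphism $vu$ lies in the radical
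and is nilpotent, so $\phi=0$.

It follows that $\Hom(\bar FR,N)=0$ for all $R\in\reg C$. But if $R$
is indecomposable and not in $\N$, then $\bar FR$ is a non-zero
regular module, and
\[\Hom(\bar F\tau_C^{-m}R,N)\cong\Hom(\bar FR,\tau^mN)\neq0
\quad\text{for }m\gg0\]
by Proposition~\ref{pr:wild}(2). This contradiction completes the
proof.
\end{proof}

\begin{rem}
We have shown that $\bar F$ induces an equivalence between $\reg C$
modulo the $\tau_C$-orbit of $Z$ and $\reg H$. The existence of such
an equivalence is the theorem of Crawley-Boevey and Kerner \cite{CK}.
\end{rem}

\section{The classification}

In this final section we prove the two theorems from the
introduction. The first proof follows the pattern of the construction
of the Kerner bijections.

\begin{proof}[Proof of Theorem~\ref{th:wild}]
Let $K_r$ denote the quiver with two vertices and $r$ parallel
arrows. The wild quivers with at most two vertices are the $K_r$ with
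$r\ge3$. By Proposition~\ref{pr:wild}(3),(4) and
Theorem~\ref{th:perp}, the path algebra of any wild quiver is pure
derived equivalent to some $kK_r$ with $r\ge3$. It suffices to show
that each of these is pure derived equivalent to the path algebra $H$
of the wild quiver
\[0\longrightarrow1\rightrightarrows2.\]
We identify $H$-modules with representations. Let $Y_r$ be the
preprojective Kronecker module with dimensions $r$ and $r+1$ at the
vertices $1$ and $2$, and let $S_0$ be the simple module at $0$. Set
$X=Y_{r+1}$. This is an exceptional module, and the Kronecker modules
in $X^\perp$ are those in $\add Y_r$. The injective module $S_0$ lies
in $X^\perp$, and each $H$-module has a submodule supported on
$\{1,2\}$ with quotient in $\add S_0$. Thus the simple objects of
$X^\perp$ are $Y_r$ and $S_0$. We have $\dim\Ext^1(S_0,Y_r)=r$ and
$\Ext^1(Y_r,S_0)=0$. So $X^\perp\simeq\mod kK_r$.

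Let $r\ge3$. If $X$ were not regular, then some autoequivalence of
$\bfD^b(\mod H)$ would send it to an indecomposable projective module
$P$. This would give $\bfD^b(X^\perp)\simeq\bfD^b(P^\perp)$. But
$P^\perp$ consists of the representations of a full subquiver with two
vertices, and so its derived category has no component of type $\bbZ
A_\infty$. Thus $X$ is regular, and it is quasi-simple by
Proposition~\ref{pr:wild}(3). Theorem~\ref{th:perp} now shows that $H$
and $kK_r$ are pure derived equivalent.

Finally, any equivalence of pure derived categories restricts to an
equivalence between the compact objects.
\end{proof}

To separate the remaining cases we use an intrinsic subcategory of
$\T=\bfK^b(\mod H)$. Call an object $Y$ \emph{periodic} if $S^mY\cong
Y[2m]$ for some $m\ge1$, and let $\T_\per$ be the thick subcategory
generated by all periodic objects.

\begin{prop}\label{pr:per}
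Let $H$ be connected hereditary of infinite representation type. If
$H$ is wild, then $\T_\per=0$. If $H$ is tame, then $\T_\per$ is a
direct sum of non-zero indecomposable triangulated categories $\T_x$,
one for each tube $x$. The automorphism of $K_0(\T_x)$ induced by $S$
has order equal to the rank of $x$.
\end{prop}
\begin{proof}
Let $M$ be an indecomposable module. If $Y$ is a complex with radical
differentials, then $\dim\Hom(Y,\Sigma_M[i])$ is the multiplicity of
$M$ in $Y^{-i}$. Suppose that $M$ is regular. For an indecomposable
module $N$, the space $\Hom(\Sigma_M,N[i])$ equals $k$ if $i=2$ and
$N\cong\tau M$, and it vanishes otherwise. By Serre duality this means
that $S\Sigma_M\cong\Sigma_{\tau M}[2]$.

Now let $Y$ be periodic with radical differentials. We apply
Lemma~\ref{le:orbit} to $G=H$. Part (4) and periodicity give
$\Hom^*(S^nH,Y)=0$ for all $n$. By part (3) and Serre duality, $Y$ is
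left and right orthogonal to $\bfK^b(\N)$. This category contains
$\Sigma_M$ for all non-regular $M$, and so the terms of $Y$ are
regular. If $S^mY\cong Y[2m]$, then each regular $M$ occurs in $Y^i$
with the same multiplicity as $\tau^mM$. In the wild case this forces
$Y=0$.

Suppose that $H$ is tame. The complex $Y$ is acyclic since
$\Hom^*(H,Y)=0$, and it is a direct sum of complexes with terms in a
single tube. Each tube is an exact abelian subcategory that is
serial. So $\Hom(M,Y)$ is acyclic for every indecomposable regular $M$
of sufficiently large regular length. It follows that the cohomology
functors of $\Hom(-,Y)$ have finite length and are supported on
regular modules. Thus $Y$ lies in the thick subcategory generated by
the $\Sigma_M$ with $M$ regular. These complexes are periodic, and so
they generate $\T_\per$.

Let $\T_x$ be the thick subcategory generated by the $\Sigma_M$ with
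$M$ in the tube $x$. Different tubes give orthogonal subcategories.
Each $\T_x$ is indecomposable, because $\Hom(\Sigma_M,\Sigma_N[1])\neq0$
whenever there is an irreducible morphism $N\to M$. The objects of
$\T_x$ are the complexes whose cohomology functors have finite length
and support in $x$. So the classes of the $\Sigma_M$ form a basis of
$K_0(\T_x)$, and $S$ permutes this basis as $\tau$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
By Corollary~\ref{co:derived}, derived equivalent concealed algebras
are pure derived equivalent. In particular, we may assume that both
algebras are hereditary. If both are wild, then Theorem~\ref{th:wild}
applies.

Conversely, a pure derived equivalence restricts to the compact
objects and commutes with their Serre functors. So it preserves
$\T_\per$. By Proposition~\ref{pr:per} the two algebras are both wild
or both tame, and in the tame case the ranks of their tubes agree,
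with multiplicities. These ranks determine a Euclidean quiver up to
reflections, and hence its path algebra up to derived equivalence; see
\cite{Ri2,Ha}.
\end{proof}

A Dynkin quiver is never pure derived equivalent to a quiver of
infinite type, as one sees from the rank of $K_0(\T)$. We have not
classified the Dynkin quivers among themselves; for partial results
see \cite{La}. Let us end with a second question that our method
leaves open, since it uses compact generation in an essential way.

\begin{prob}
Are the homotopy categories $\bfK(\Mod kQ)$ and $\bfK(\Mod kQ')$ of
all modules equivalent for any two wild quivers $Q$ and $Q'$?
\end{prob}

\end{document}
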